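\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bck}[1]{[\![#1]\!]}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\spe}{\rightsquigarrow}
\numberwithin{equation}{section}
\newtheorem*{stat}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title[Spectral spaces in arbitrary cardinality]{Spectral spaces of Abelian lattice-ordered groups in arbitrary cardinality}
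\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\ell$-spectrum of an Abelian $\ell$-group is a completely normal generalized spectral space with countably based differences. The converse is known to hold for spaces with at most $\aleph_1$ compact open sets, and to fail at $\aleph_2$. We prove a representation theorem with no bound on cardinality. One special case reads as follows.
\begin{stat}
Every locally second countable, completely normal generalized spectral space is the $\ell$-spectrum of an Abelian $\ell$-group, up to homeomorphism.
\end{stat}
The general theorem, which also contains the $\aleph_1$ theorem, asks only that specializations be separated by a \emph{sparse} family of compact open sets. For families whose intersections are governed by a graph, we find the exact threshold: the graph must have colouring number at most $\aleph_1$. We also show that the displayed statement fails for spaces that are locally of weight $\aleph_1$, even with countably based differences, and that a retract of an $\ell$-spectrum need not be an $\ell$-spectrum.
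\end{abstract}

\maketitle

\section{Introduction}

The \emph{$\ell$-spectrum} of an Abelian lattice-ordered group (\emph{$\ell$-group}) is the space of its prime $\ell$-ideals, with the hull-kernel topology. Such a space is \emph{generalized spectral}: it is sober, and its compact open sets form a basis closed under binary intersections. It is \emph{completely normal}: the specializations of any point form a chain. It also has \emph{countably based differences}: for compact open sets $a,b$, the family of all compact open $c\supseteq a\setminus b$ has a countable coinitial subfamily (cf.\ \cite{CGL,IMM} and \cite[Lemma~10.1]{MV1}). The $\ell$-spectrum problem (cf.\ Mundici \cite[Problem~2]{Mund}) asks which spaces arise in this way.

Wehrung \cite{MV1} showed that complete normality suffices for second countable generalized spectral spaces. Plo\v{s}\v{c}ica and Wehrung \cite{PW} showed that the three conditions above suffice when there are at most $\aleph_1$ compact open sets. They do not suffice at $\aleph_2$ (Wehrung \cite{Ceva}; see also Plo\v{s}\v{c}ica \cite{Plo}). In arbitrary cardinality, representability is known for completely normal spaces whose compact open sets form a dual Heyting algebra \cite{CGL,IMM}. Our aim is to replace the bound $\aleph_1$ by a condition on the way compact open sets overlap.

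\begin{definition}\label{D:sparse}
Let $\Sigma$ be a set of compact open subsets of a generalized spectral space $X$. We call $\Sigma$ \emph{separating} if it covers $X$ and, whenever $y\neq x$ lies in the closure of $\{x\}$, some member of $\Sigma$ contains $x$ but not $y$. We call $\Sigma$ \emph{sparse} if there are countable sets $\Phi(a)\subseteq\Sigma$, for $a\in\Sigma$, such that any distinct $a,b\in\Sigma$ satisfy one of the following:
\begin{itemize}
\item $a\in\Phi(b)$ or $b\in\Phi(a)$;
\item $a\cap b$ belongs to the $0$-sublattice generated by $\Phi(a)\cap\Phi(b)$.
\end{itemize}
If $X$ has a sparse separating family, we say that $X$, or its lattice of compact open sets, is \emph{sparsely separated}.
\end{definition}

Our main result (Theorem~\ref{T:main}) implies that \emph{a sparsely separated generalized spectral space is an $\ell$-spectrum if and only if it is completely normal and has countably based differences}. Every family of size at most $\aleph_1$ is sparse, and every locally second countable space is sparsely separated. The theorem also allows an arbitrary $\sigma$-compact open part, provided that this part is itself an $\ell$-spectrum, and it lifts homomorphisms as well as objects.

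Section~\ref{S:neg} shows that the natural further strengthenings are false. Theorem~\ref{T:graph} gives a converse for families governed by a graph. Theorem~\ref{T:tree} shows that being an $\ell$-spectrum is not a local property. Theorem~\ref{T:retract} answers the $\ell$-spectrum half of \cite[Problem~2]{MV1}, on retracts, in the negative and in the least possible cardinality. We do not characterize all $\ell$-spectra; see Section~\ref{S:disc}.

Throughout, ``countable'' includes ``finite'', lattices are distributive with zero, and homomorphisms and sublattices respect the zero. Vector spaces and vector lattices are over $\QQ$.

\section{Strategy of the proof}

\subsection{Lattices and their points}
We identify a lattice $D$ with the lattice of compact open subsets of its Stone space $X=\Spec D$, and we apply the terms ``completely normal'' and ``countably based differences'' to both. The Stone dual of the $\ell$-spectrum of $G$ is the lattice $\Idc G$ of all principal $\ell$-ideals $\seq{g}$ of $G$ (Keimel \cite{Keim}). Lattices of this form are called \emph{$\ell$-representable}. Complete normality of $D$ means that for all $a,b\in D$ there are disjoint $c,d\in D$ with $a\leq b\vee c$ and $b\leq a\vee d$ (cf.\ \cite[Proposition~2.3]{MV1}).

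Let $\hX=X\cup\{\infty\}$, where $\infty$ lies in no member of $D$. This is the set of all homomorphisms $D\to\{0,1\}$, so it is compact in the \emph{patch topology} inherited from $\{0,1\}^D$. Compactness arguments refer to this topology. Write $x\spe y$ (\emph{$x$ specializes to $y$}) if every member of $D$ containing $y$ contains $x$, and put $\ol{x}=\{y\in\hX\mid x\spe y\}$. The members of $D$ are exactly the patch-clopen sets whose complement contains $\infty$ and is closed under specialization. By compactness,
\begin{equation}\label{E:cpt}
\text{a patch-closed set disjoint from $\ol{x}$ is contained in some $a\in D$ with $x\notin a$.}
\end{equation}

\begin{lemma}\label{L:sep}
Let $D$ be completely normal and let $P,N,O\subseteq\hX$ be patch-closed, with $\infty\notin P\cup N$. Suppose that no point of $P$ is comparable to a point of $N$, and that no point of $O$ specializes to a point of $P\cup N$. Then there are disjoint $a,b\in D$, both missing $O$, with $P\subseteq a$ and $N\subseteq b$.
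\end{lemma}

\begin{proof}
By \eqref{E:cpt}, the members of $D$ containing $P$ form a downward directed family whose intersection is the set of points that specialize into $P$. The same holds for $N$. Both intersections miss $O$, and they are disjoint because every $\ol{x}$ is a chain. Apply compactness.
\end{proof}

A set \emph{separates $x$ from $y$} if it contains $x$ but not $y$. For $O\subseteq D$, let $O^\sharp$ consist of all $a\in D$ such that, whenever $x\spe y$ in $\hX$ and $a$ separates $x$ from $y$, so does some member of $O$. Then $O^\sharp$ is a sublattice containing $O$, and $O^{\sharp\sharp}=O^\sharp$. By compactness of $\hX^2$, each member of $O^\sharp$ lies in $F^\sharp$ for some finite $F\subseteq O$. A family $\Sigma$ is separating iff $\Sigma^\sharp=D$.

\subsection{Closed homomorphisms}
Following \cite{MV1}, a homomorphism $\varphi\colon K\to D$ is \emph{closed} if $\varphi(a_0)\leq\varphi(a_1)\vee b$ always implies that $a_0\leq a_1\vee c$ for some $c\in K$ with $\varphi(c)\leq b$. A sublattice is closed if its inclusion map is. Write $\varphi^*(x)=x\circ\varphi$ for $x\in\hX$. The next lemma is a version of \cite[Lemma~1.3.5]{IMM}.

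\begin{lemma}\label{L:up}
The map $\varphi$ is closed iff, for every $x\in\hX$, every specialization of $\varphi^*(x)$ has the form $\varphi^*(x')$ with $x'\in\ol{x}$. In particular, a sublattice $K$ is closed iff, whenever every member of $K$ containing $y$ contains $x$, some point of $\ol{x}$ lies in the same members of $K$ as $y$.
\end{lemma}

\begin{proof}
Let $\varphi$ be closed, and suppose that $\varphi^*(x)\spe y$ with $y\notin\varphi^*[\ol{x}]$. By compactness there are $a_0,a_1\in K$ such that $y\in a_0\setminus a_1$ and $\varphi(a_0)\setminus\varphi(a_1)$ misses $\ol{x}$. By \eqref{E:cpt}, the latter set lies in some $b\in D$ omitting $x$. With $c$ as in the definition, we get $y\in c$, so $x\in\varphi(c)\subseteq b$, a contradiction.

Conversely, assume the lifting property and let $\varphi(a_0)\leq\varphi(a_1)\vee b$. If $x\notin b$, then $\varphi^*(x)$ has no specialization in $a_0\setminus a_1$, so $x\notin\varphi(c)$ for some $c\supseteq a_0\setminus a_1$. By compactness, a single $c$ works for all such $x$.
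\end{proof}

\begin{lemma}\label{L:basic}
Let $D$ be completely normal with countably based differences.
\begin{enumerate}[\upshape(1)]
\item Both properties pass to closed sublattices and to quotients by ideals.
\item The union of a chain of closed sublattices is closed, and every countable subset of $D$ lies in a countable closed sublattice.
\item For an ideal $I$, the inverse image $K\subseteq D$ of a closed sublattice of $D/I$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow directly from the definitions. For (3), let $a_0\leq a_1\vee b$ with $a_0,a_1\in K$. There are $c\in K$ and $i\in I$ with $a_0\leq a_1\vee c\vee i$ and $c\leq b\vee i$. Then $c'=(c\vee i)\wedge b$ is congruent to $c$, so it lies in $K$, and $a_0\leq a_1\vee c'$.
\end{proof}

\subsection{The steps of the construction}
We build a vector space together with a total preordering of it at each point of $X$ (Section~\ref{S:spaces}). Generators are added countably many at a time, by finite approximations (Section~\ref{S:cond}). Two of the approximation steps, Lemmas~\ref{L:dom} and~\ref{L:clos}, are forms of the domain and closure steps of \cite[Lemmas~6.6 and~7.1]{MV1} and \cite[Sections~6 and~7]{PW}. We give short pointwise proofs of them.

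The obstacle to going further is that a new generator must be compared with all the old elements, and there may be uncountably many of these. We overcome it by a third step, \emph{absorption} (Lemma~\ref{L:abs}). Over an open set that is already represented, absorption makes the bounded part of each new element equal to an old element. Countably many steps then decide all comparisons (Section~\ref{S:ext}). Sparseness is what allows this to be iterated through the ordinals (Section~\ref{S:main}).

\section{Vector spaces over a lattice}\label{S:spaces}

In this section $D$ is completely normal. The following notion is a variant of the sheaf representation of \cite{Keim}.

\begin{definition}
A \emph{$D$-space} is a subdirect product $G$ of totally ordered vector spaces $G_x$ (the \emph{stalks}), for $x\in\hX$, such that $\bck{g>0}=\{x\mid g_x>0\}$ belongs to $D$ for every $g\in G$. We put $\supp g=\bck{g\neq0}$. We say that $G$ is
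\begin{itemize}
\item \emph{closed} if, whenever $f,g\in G$ and $0\leq ng_x<f_x$ for all $n<\omega$, there is $y\in\ol{x}$ with $g_y=0<f_y$;
\item \emph{faithful at $x$} if $x$ is separated from each $y\in\ol{x}\setminus\{x\}$ by the support of an element of $G$.
\end{itemize}
An \emph{extension} of $G$ is a $D$-space $H\supseteq G$ in which each $G_x$ is an ordered subspace of $H_x$.
\end{definition}

If $x\spe y$, then $g_x\leq0$ implies $g_y\leq0$. Hence elements that agree at $x$ agree on $\ol{x}$. The union of a chain of closed extensions is closed. For a sublattice $L$ of $D$, an $L$-space is the same as a $D$-space with all $\bck{g>0}$ in $L$. If $L$ is closed, then the two meanings of ``closed'' for such a space agree, by Lemma~\ref{L:up}.

\begin{lemma}\label{L:emb}
Let $G$ be a closed $D$-space that is a sublattice of $\prod_xG_x$. Then $\seq{g}\mapsto\supp g$ is a closed lattice embedding $\Idc G\to D$.
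\end{lemma}

\begin{proof}
Let $f,g\in G^+$ and $b\in D$ with $\supp f\subseteq\supp g\cup b$. A point lying in all the sets $\bck{f>ng}$ specializes to a point of $\supp f\setminus\supp g$, so it lies in $b$. By compactness, $\supp(f-ng)^+\subseteq b$ for some $n$. This proves closedness, and the case $b=0$ proves that the map is an embedding.
\end{proof}

Let $\tG$ consist of all $s\in\prod_xG_x$ for which $\hX$ is covered by finitely many sets $\hX\setminus c$, with $c\in D$, on each of which $s$ agrees with an element of $G$. This is a vector lattice: for example, $g^+$ equals $g$ off $\bck{g<0}$ and $0$ off $\bck{g>0}$. Each set $\bck{s\leq0}$ is patch-clopen, contains $\infty$, and is closed under specialization. So $\tG$ is a $D$-space with the same stalks as $G$, and it is closed if $G$ is.

\begin{lemma}\label{L:patch}
Let $G$ be a closed $D$-space and let $O$ be the set of supports of its elements. Then the set of supports of elements of $\tG$ is $O^\sharp$. In particular, $O^\sharp$ is a closed sublattice of $D$, and $\Idc\tG\cong D$ if $G$ is faithful at every point.
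\end{lemma}

\begin{proof}
By Lemma~\ref{L:emb}, the supports of elements of $\tG$ form a closed sublattice $K$. Clearly $O\subseteq K\subseteq O^\sharp$. Let $x\in a\in O^\sharp$. By compactness, it is enough to find $k\in K$ with $x\in k\subseteq a$.

Let $F$ be the set of points that lie in the same members of $K$ as $x$. Since $a$ separates $x$ from $\infty$, so does some member of $K$, and thus $\infty\notin F$. Since $a\in O^\sharp$, no point of $F\cap a$ is comparable to a point of $F\setminus a$. Lemma~\ref{L:sep} gives disjoint $b,b'\in D$ with $F\cap a\subseteq b\subseteq a$ and $F\setminus a\subseteq b'$. By Lemma~\ref{L:up}, a point lying in every member of $K$ that contains $x$ specializes into $F$, so it lies in $b\cup b'$. By compactness, $x\in\supp s\subseteq b\cup b'$ for some $s\in\tG$. The element equal to $s$ off $b'$ and to $0$ off $b$ belongs to $\tG$, and its support is $b\cap\supp s$.
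\end{proof}

The next lemma, of Kat\v{e}tov--Tong type, says that a finite system of prescribed comparisons is solvable in $G$ as soon as it is solvable at each point.

\begin{lemma}\label{L:ins}
Let $G$ be as in Lemma~\ref{L:emb}. Let $g_k\in G$ and $v_k,w_k\in G^+$, for $1\leq k\leq m$. Suppose that for each $x$ there is $\tau$, in a totally ordered extension of $G_x$, such that for all $k$,
\[
\tau>(g_k)_x\iff x\in\supp v_k,\qquad \tau<(g_k)_x\iff x\in\supp w_k.
\]
Then some $g\in G$ satisfies $\bck{g>g_k}=\supp v_k$ and $\bck{g<g_k}=\supp w_k$ for all $k$.
\end{lemma}

\begin{proof}
Outside $\supp(w_k+v_l)$ we have $g_k\leq\tau\leq g_l$, with $g_k<g_l$ wherever $v_k+w_l>0$. By Lemma~\ref{L:emb}, there is $n>0$ such that, for all $k,l$,
\[
(g_k-g_l)^+\leq n(w_k+v_l),\qquad v_k+w_l\leq n\bigl((g_l-g_k)^++w_k+v_l\bigr).
\]
It follows that $g_k+\frac1nv_k-(n+1)w_k\leq g_l-\frac1nw_l+(n+1)v_l$. Let $g$ be the join of the left hand sides. Then
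\[
\tfrac1nv_k-(n+1)w_k\leq g-g_k\leq(n+1)v_k-\tfrac1nw_k.
\]
As $v_k$ and $w_k$ have disjoint supports, $g$ is as required.
\end{proof}

\section{Finite sign conditions}\label{S:cond}

Fix a completely normal lattice $D$, a closed $D$-space $G=\tG$, and a subset $A$ of $D$. Put $V=G\oplus\bigoplus_{a\in A}\QQ t_a$, where the $t_a$ are variables. For each $x\in\hX$, fix a nonzero totally ordered vector space $\Omega_x\supseteq G_x$. Each $f\in V$ defines an affine function on $\Omega_x^A$, which we also denote by $f$.

A \emph{condition} is a map $p\colon S\to D$, with $S=-S$ a finite subset of $V$, such that the \emph{cell}
\[
C_x(p)=\{t\in\Omega_x^A\mid\text{for all }f\in S,\ f(t)>0\iff x\in p(f)\}
\]
is nonempty for every $x\in\hX$. We say that $p$ \emph{forces} a relation \emph{at $x$} if that relation holds throughout $C_x(p)$. Note that $0\in C_\infty(p)$. If $t_a$ does not occur in $S$, then $p$ extends to a condition with $t_a\mapsto a$ and $-t_a\mapsto0$.

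We use Fourier--Motzkin elimination and the resulting transposition theorem (cf.\ \cite{Schr}). Both are valid for systems with rational coefficients and with constants in a nonzero totally ordered vector space.

\begin{lemma}\label{L:FM}
Let $p$ be a condition and let $f\in V$.
\begin{enumerate}[\upshape(1)]
\item There is a finite $T\subseteq G$ such that each $f[C_x(p)]$ is either a single point of $T_x=\{\gamma_x\mid\gamma\in T\}$ or an open interval with ends in $T_x\cup\{\pm\infty\}$.
\item The set of points where $p$ forces $f\leq0$ is patch-clopen, and so is the set where $p$ forces $f>0$.
\item If $p$ forces $f\leq0$ at $x$, then it does so at every $y\in\ol{x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cell $C_x(p)$ is defined by one of finitely many systems of equations and strict inequalities, according to which sets $p(s)$ contain $x$. Add the equation $\tau=f(t)$ and eliminate $t$. We obtain equations and strict inequalities in $\tau$, with constants taken from a fixed finite subset of $G$. This gives (1) and (2).

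For (3), the system defining $C_x(p)$ is solvable, and it becomes unsolvable when $f>0$ is added. By the transposition theorem, $f=\gamma+\sum_s\lambda_ss$, where $\gamma\in G$, $\gamma_x\leq0$, the $\lambda_s$ are nonnegative rationals, and $s$ ranges over the elements of $S$ with $x\notin p(s)$. (Here we use that $x\in p(s)$ implies $x\notin p(-s)$.) For $y\in\ol{x}$ we still have $\gamma_y\leq0$, and $y\notin p(s)$ for these $s$.
\end{proof}

\begin{lemma}[Domain step]\label{L:dom}
For every $f\in V$, every condition $p$ extends to a condition $q$ with domain $\dom p\cup\{\pm f\}$. If $e\in D$ contains all points at which $p$ forces $f>0$, we may require $q(f)\subseteq e$.
\end{lemma}

\begin{proof}
We may assume that $f\neq0$ and $f\notin\dom p$. Let $P$, $N$, $O$ be the patch-clopen sets where $p$ forces $f>0$, $f<0$, $f=0$, respectively. At every other point, $f$ takes all three signs on the cell, by Lemma~\ref{L:FM}(1). We have $\infty\notin P\cup N$. By Lemma~\ref{L:FM}(3), no point of $N\cup O$ specializes into $P$, and no point of $P\cup O$ specializes into $N$. Take $a,b$ as in Lemma~\ref{L:sep}, and replace $a$ by $a\cap e$ if $e$ is given. Put $q(f)=a$ and $q(-f)=b$.
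\end{proof}

\begin{lemma}[Closure step]\label{L:clos}
Let $f,g\in\dom p$ and $e\in D$ satisfy $p(f)\subseteq p(g)\cup e$ and $p(-g)\subseteq e$. Then, for some $n<\omega$, $p$ extends to a condition $q$ with $q(f-ng)\subseteq e$.
\end{lemma}

\begin{proof}
The sets $P_n=\{x\notin e\mid p\text{ forces }f>ng\text{ at }x\}$ are patch-closed. They decrease, because $p$ forces $g\geq0$ off $e$. By compactness and Lemma~\ref{L:dom}, it suffices to show that no $x$ lies in all of them.

Suppose that $x$ does. Then $f>0$, and hence $g>0$, on $C=C_x(p)$. By elimination, there are finitely many $\gamma_k\in G_x$ and $r_k\in\QQ$ such that, for each $s\in g[C]$, the lower end of $\{f(t)\mid t\in C,\ g(t)=s\}$ is $\max_k(\gamma_k+r_ks)$. Let $\gamma=\max_k\gamma_k$ and let $r$ be an integer with $r\geq|r_k|$ for all $k$. Then $f\geq\gamma-rg$ on $C$, whereas $ns\leq\gamma+rs$ for all $s\in g[C]$ and all $n$. Hence $g[C]$ has an upper end $\beta\in G_x$, with $\beta>0$. Taking $s\geq\beta/2$, we see that $n\beta<\gamma$ for all $n$.

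Lift $\beta$ and $\gamma$ to $G$. Since $G$ is closed, there is $y\in\ol{x}$ with $\beta_y=0<\gamma_y$. By Lemma~\ref{L:FM}(3), $p$ forces $g\leq\beta$ and $f\geq\gamma-rg$ at $y$. Thus $y\in p(f)\setminus p(g)\subseteq e$, so $x\in e$, a contradiction.
\end{proof}

\begin{lemma}[Absorption step]\label{L:abs}
Let $u\in G^+$, and suppose that every member of $D$ contained in $\supp u$ is the support of an element of $G$. For every condition $p$ and every $f\in V$, there are $g\in G$ and a condition $q\supseteq p$, with $f\pm u\in\dom q$, that forces $f=g$ at every point outside $q(f-u)\cup q(-u-f)$.
\end{lemma}

\begin{proof}
We may assume that $f\pm u\in\dom p$. Take $T$ as in Lemma~\ref{L:FM}(1). Let $g_1,\dots,g_m$ list $u$, $-u$, and the truncations $(-u)\vee(\gamma\wedge u)$ for $\gamma\in T$. Extend $p$ to $p'$ by adding just the elements $\pm(f-g_k)$ to its domain. The sets
\[
p'(f-g_k)\cap\bck{g_k<u}\quad\text{and}\quad p'(g_k-f)\cap\bck{g_k>-u}
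\]
lie in $\supp u$, so they are the supports of some $v_k,w_k\in G^+$. For $t\in C_x(p')$, the truncation $\tau$ of $f(t)$ to $[-u_x,u_x]$ satisfies the hypothesis of Lemma~\ref{L:ins}. So there is $g\in G$ such that, for every $x$, the element $g_x$ compares with each $(g_k)_x$ exactly as $\tau$ does.

Extend $p'$ by $q(f-g)=p(f-u)$ and $q(g-f)=p(-u-f)$. We check that each $C_x(p')$ contains a point at which $f-g$ has the prescribed sign. This shows both that $q$ is compatible with $p'$ and that its cells are nonempty.

If $x\in p(f-u)$, then $g_x=u_x$, so $p'$ forces $f>g$ at $x$. The case $x\in p(-u-f)$ is symmetric. Otherwise $f[C_x(p)]\subseteq[-u_x,u_x]$. This image is then one of the points $(g_k)_x$, or an open interval between two of them, and it contains $\tau$. Hence $g_x=f(t')$ for some $t'\in C_x(p)$. Since $f(t')$ compares with the $(g_k)_x$ as $\tau$ does, $t'$ belongs to $C_x(p')$.
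\end{proof}

\section{The Main Extension Lemma}\label{S:ext}

The space $G$ in the following lemma may have any cardinality.

\begin{lemma}[Main Extension Lemma]\label{L:main}
Let $D$ be completely normal with countably based differences, let $G$ be a closed $D$-space, let $A\subseteq D$ be countable, and let $U$ be a countable union of members of $D$. Assume that
\begin{enumerate}[\upshape(1)]
\item $G$ is faithful at every point of $U$;
\item some countable subset of $G$ spans $G_z$ for every $z\in(\bigcup A)\setminus U$.
\end{enumerate}
Then $G$ has a closed extension $H$ containing elements $h_a$, for $a\in A$, such that $\supp h_a=a$ and each $H_x$ is spanned by $G_x$ and the $(h_a)_x$.
\end{lemma}

\begin{proof}
Replace $G$ by $\tG$. By (1) and Lemma~\ref{L:patch}, every member of $D$ contained in $U$ is the support of an element of $G$. Choose $u_n\in G^+$ with $2u_n\leq u_{n+1}$ and $\bigcup_n\supp u_n=U$. Define $V$ as in Section~\ref{S:cond}. Let $V_0$ be the countable subspace spanned by the $t_a$, the $u_n$, and the set given by (2).

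There is an increasing sequence of conditions $p_m$, with union $p$, such that:
\begin{enumerate}[\upshape(i)]
\item $V_0\subseteq\dom p$, $p(t_a)=a$, and $p(-t_a)=0$;
\item if $f,g\in V_0$ and $e\in D$ satisfy $p(f)\subseteq p(g)\cup e$ and $p(-g)\subseteq e$, then $p(f-ng)\subseteq e$ for some $n$;
\item for all $f\in V_0$ and $n<\omega$, there is $g\in G$ such that some $p_m$ forces $f=g$ at every point outside $p(f-u_n)\cup p(-u_n-f)$.
\end{enumerate}
Indeed, for given $f,g$ it suffices in (ii) to treat a countable coinitial set of elements $e$. So there are countably many requirements, and Lemmas~\ref{L:dom}--\ref{L:abs} meet them one at a time. We assign $p(\pm t_a)$ before treating any requirement that involves $t_a$. This is possible because those lemmas introduce no variables besides the ones in their data.

For each $x$, choose $t^m\in C_x(p_m)$ for all $m$. For $f\in V$, let $f_x$ be the class of $(f(t^m))_m$ in a fixed nonprincipal ultrapower of $\Omega_x$. The linear map $f\mapsto f_x$ extends $G\to G_x$, and it satisfies every linear equation or inequality forced at $x$ by some $p_m$. Let $H$ be the resulting subdirect product, and let $h_a$ be the image of $t_a$. It remains to prove that $H$ is a closed $D$-space.

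By (i), the image of $V_0$ is a $D$-space. It is closed. For suppose that $f,g\in V_0$ satisfy $0\leq ng_x<f_x$ for all $n$, and that no $y\in\ol{x}$ has $g_y=0<f_y$. Then $(p(f)\setminus p(g))\cup p(-g)$ misses $\ol{x}$, so it lies in some $e\in D$ omitting $x$. This contradicts (ii).

For $x\in\hX$, the set $\ol{x}\setminus U$ is a nonempty patch-closed chain, closed under specialization. By compactness it equals $\ol{x^*}$ for some point $x^*$. We observe that
\begin{equation}\label{E:bd}
\text{if $f\in G\cup V_0$ and $f_{x^*}=0$, then $|f_x|\leq(u_n)_x$ for some $n$.}
\end{equation}
Indeed, $\ol{x}\cap\supp f$ is a compact subset of $U$, so it lies in some $\supp u_k$. As $G$ and $V_0$ are closed, $|f_x|$ is bounded by a multiple of $(u_k)_x$.

\begin{claim}
Let $f\in V$ and $x\in\hX$. Then some $p_m$ forces one of $f>0$, $f=0$, $f<0$ at $x$. If $f_{x^*}=0$, then $f_x\in G_x$.
\end{claim}

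To prove this, write $f=g+f'$, with $g\in G$ and $f'\in V_0$, in such a way that $g$ or $f'$ vanishes at $x^*$. If $x^*\notin\bigcup A$, take for $f'$ a combination of the $t_a$. Otherwise (2) lets us make $g$ vanish at $x^*$.

Suppose first that $|f'_x|\leq(u_n)_x$ for some $n$. By (iii), some $p_m$ forces $f$ to equal an element of $G$ at $x$, and both assertions follow. Now suppose that there is no such $n$. By \eqref{E:bd}, $f'_{x^*}\neq0$. So $g_{x^*}=0$ and $f_{x^*}\neq0$. By \eqref{E:bd} again, $|g_x|\leq(u_n)_x<|f'_x|$ for some $n$. Any $p_m$ whose domain contains $f'\pm u_n$ then forces the sign of $f$ at $x$. This proves the Claim.

By the Claim and Lemma~\ref{L:FM}, both $\bck{f>0}$ and $\bck{f\leq0}$ are patch-open, and the latter is closed under specialization and contains $\infty$. So $H$ is a $D$-space.

Finally, let $f,g\in H$ satisfy $0\leq ng_x<f_x$ for all $n$, and put $z=x^*$. If $f_z=0$, then $g_z=0$. By the Claim, $f$ and $g$ then agree on $\ol{x}$ with elements of $G$, and we use that $G$ is closed. If $f_z>0$, then $0\leq ng_z<f_z$ for all $n$. The stalk $H_z$ is that of $G$ if $z\notin\bigcup A$, and that of $V_0$ otherwise. Either way, we obtain $y\in\ol{z}\subseteq\ol{x}$ with $g_y=0<f_y$.
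\end{proof}

\begin{corollary}\label{C:sharp}
If $K$ is a countable closed sublattice of a completely normal lattice $D$, then $K^\sharp$ is closed in $D$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:main} within $K$, with $G=0$, $A=K$, and $U=\varnothing$. We obtain a closed $D$-space whose set of supports is $K$. Now apply Lemma~\ref{L:patch}.
\end{proof}

\section{Representing sparsely separated lattices}\label{S:main}

Let $E$ be a completely normal lattice with countably based differences. Let $\Sigma\subseteq E$ be separating and sparse, with $\Phi$ as in Definition~\ref{D:sparse}. A \emph{block} is a countable set $M\subseteq\Sigma$ such that $\Phi(a)\subseteq M$ for all $a\in M$ and $M^\sharp$ is closed in $E$. For blocks $M$ and $M'$, sparseness gives:
\begin{equation}\label{E:block}
\begin{gathered}
\text{if $a\in M\setminus M'$ and $b\in M'\setminus M$, then}\\
\text{$a\cap b$ lies in the sublattice generated by $M\cap M'$.}
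\end{gathered}
\end{equation}

\begin{lemma}\label{L:blocks}\hfill
\begin{enumerate}[\upshape(1)]
\item For every countable $C\subseteq E$, there is a block $M$ with $C\cap\Sigma\subseteq M$ and $C\subseteq M^\sharp$.
\item For any family of blocks $M_i$, the sublattice $K$ generated by $\bigcup_iM_i^\sharp$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Choose increasing sequences of countable closed sublattices $K_n\supseteq C$ and of countable sets $M_n\supseteq C\cap\Sigma$ closed under $\Phi$, such that $M_n\subseteq K_n\subseteq M_{n+1}^\sharp$. Put $M=\bigcup_nM_n$. Then $M^\sharp=(\bigcup_nK_n)^\sharp$, which is closed by Corollary~\ref{C:sharp}.

(2). We use Lemma~\ref{L:up}. Suppose that every member of $K$ containing $y$ contains $x$. Let $C_i$ be the set of points of $\ol{x}$ that lie in the same members of $M_i^\sharp$ as $y$. This is a nonempty, patch-closed, convex subset of the chain $\ol{x}$. We need a point common to all the $C_i$. By convexity and compactness, it suffices to show that any two of them meet.

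Suppose that $C_i\cap C_j=\varnothing$. Pick $w\in C_i$ and $w'\in C_j$, say with $w\spe w'$. Since $w'\notin C_i$, some member of $M_i^\sharp$, and hence some $a\in M_i$, separates $w$ from $w'$. Then $y\in a$, so $a\notin M_j$. Likewise, since $w\notin C_j$, some $b\in M_j$ separates $w$ from $w'$. Then $y\notin b$, so $b\notin M_i$. By \eqref{E:block}, $a\cap b\in M_i^\sharp$. But this set contains $w$ and omits $y$, a contradiction.
\end{proof}

\begin{theorem}\label{T:main}
Let $D$ be a completely normal lattice with countably based differences, and let $I$ be a countably generated ideal of $D$ such that $D/I$ is sparsely separated. Let $B$ be an Abelian $\ell$-group and let $\varphi\colon\Idc B\to D$ be a closed homomorphism whose range contains $I$. Assume that the quotient of $B$ by $\{b\mid\varphi\seq{b}\in I\}$ is countable. Then there are an Abelian $\ell$-group $C$, an $\ell$-homomorphism $f\colon B\to C$, and an isomorphism $\iota\colon\Idc C\to D$ with $\varphi=\iota\circ\Idc f$.

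In particular, taking $I=\{0\}$ and $B=\{0\}$, every sparsely separated, completely normal lattice with countably based differences is $\ell$-representable.
\end{theorem}

\begin{proof}
Put $U=\bigcup I$ and $Y=X\setminus U$. Identify $E=D/I$ with the lattice of compact open subsets of $Y$, so that the quotient map is $\rho(a)=a\cap Y$. Fix $\Sigma$ and $\Phi$ in $E$. The operation $\sharp$ is computed in $E$.

For $x\in\hX$, the set $P_x=\{b\in B\mid x\notin\varphi\seq{b}\}$ is either a prime $\ell$-ideal or $B$. Put $G_x=(B/P_x)\otimes\QQ$, and let $G$ be the image of $B\otimes\QQ$ in $\prod_xG_x$. This is a $D$-space, with $\bck{b>0}=\varphi\seq{b^+}$. By Lemma~\ref{L:up}, every prime $\ell$-ideal containing $P_x$ is $P_y$ for some $y\in\ol{x}$, so $G$ is closed. It is faithful on $U$, because the range of $\varphi$ contains $I$. By assumption, some countable subspace $G'$ maps onto $G_z$ for all $z\in Y$.

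Choose blocks $M_\alpha$, for $\alpha<\kappa$, that cover $\Sigma$ and satisfy $\rho\bck{g>0}\in M_0^\sharp$ for all $g\in G'$. The same relation then holds for all $g\in G$, because for each $z\in Y$ the element $g$ agrees on $\ol{z}$ with an element of $G'$. Put $O_\alpha=\bigcup_{\beta<\alpha}M_\beta$. Let $L_\alpha$ be the inverse image under $\rho$ of the sublattice generated by $\bigcup_{\beta\leq\alpha}M_\beta^\sharp$. By Lemmas~\ref{L:blocks} and~\ref{L:basic}, $L_\alpha$ is closed in $D$, is completely normal, and has countably based differences.

We construct a chain of closed $D$-spaces $G^\alpha$, for $\alpha\leq\kappa$, starting with $G^0=G$ and taking unions at limits. We also choose $h_a\in G^\alpha$ for $a\in O_\alpha$. The requirements are:
\begin{itemize}
\item $G^\alpha$ is an $L_\alpha$-space, for $\alpha<\kappa$;
\item $\rho(\supp h_a)=a$;
\item each stalk of $G^\alpha$ is spanned by the stalk of $G$ and the $h_a$ with $a\in O_\alpha$.
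\end{itemize}

Suppose that $G^\alpha$ is given, and write $M,O,L$ for $M_\alpha,O_\alpha,L_\alpha$. Let $A\subseteq L$ consist of one $\rho$-preimage of each $a\in M\setminus O$. Put
\[
W=\bigcup\{a\cap o\mid a\in M\setminus O,\ o\in O\setminus M\}.
\]
By \eqref{E:block}, all these sets $a\cap o$ lie in the countable sublattice generated by $M\cap O$. Hence $U\cup W$ is a countable union of members of $L$.

We apply Lemma~\ref{L:main} within $L$, to $G^\alpha$, $A$, and $U\cup W$. Every point of $\Spec L$ comes from a point of $X$, and specializations lift by Lemma~\ref{L:up}. So the two hypotheses can be checked in $\hX$.

For (1), let $x\in U\cup W$, and let $y\in\ol{x}$ be such that some member of $L$ separates $x$ from $y$. If $x\in U$, then a support from $G$ separates $x$ from $y$. Let $x\in W$. As $\rho[L]\subseteq(O\cup M)^\sharp$, some $a\in O\cup M$ separates $x$ from $y$. If $a\notin O$, pick $o\in O\setminus M$ containing $x$. Then $a\cap o$ separates $x$ from $y$, and it lies in the sublattice generated by $O$. So in all cases some $b\in O$ separates $x$ from $y$, and then so does $\supp h_b$.

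For (2), let $z\in(\bigcup A)\setminus(U\cup W)$. Then $z\in Y$, and $z$ lies in no member of $O\setminus M$. So the stalk of $G^\alpha$ at $z$ is spanned by the countable set $G'\cup\{h_o\mid o\in O\cap M\}$.

Lemma~\ref{L:main} now provides $G^{\alpha+1}$ and the $h_a$ for $a\in M\setminus O$.

The closed $D$-space $H=G^\kappa$ is faithful on $U$ because $G$ is, and on $Y$ because $\Sigma$ is separating. Put $C=\widetilde{H}$. By Lemmas~\ref{L:emb} and~\ref{L:patch}, $\iota\seq{s}=\supp s$ defines an isomorphism $\Idc C\to D$. The canonical map $f\colon B\to C$ is an $\ell$-homomorphism, and $\supp f(b)=\varphi\seq{b}$ for all $b\in B$.
\end{proof}

For $I=\{0\}$ and countable $D$, this is the lifting theorem of \cite{PW} for $\ell$-groups. Item (1) below extends the main theorem of \cite{MV1}. Items (3) and (4) each extend the $\aleph_1$ theorem of \cite{PW}.

\begin{corollary}\label{C:main}
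A completely normal generalized spectral space $X$ is an $\ell$-spectrum in each of the following cases.
\begin{enumerate}[\upshape(1)]
\item $X$ is locally second countable.
\item $X$ has countably based differences, and is locally second countable outside some second countable closed subset.
\item $X$ has countably based differences, and has a separating family of at most $\aleph_1$ compact open sets.
\item $X$ has countably based differences, and has a $\sigma$-compact open subspace $U$ that is an $\ell$-spectrum, such that $X\setminus U$ is sparsely separated \textup{(}for instance, as in \textup{(1)}, \textup{(2)}, or \textup{(3))}.
\end{enumerate}
\end{corollary}

\begin{proof}
(1). Each principal ideal ${\downarrow}a$ of $D$ is countable, so differences are countably based. Take $\Sigma=D$ and $\Phi(a)={\downarrow}a$.

(2). Let $N$ be the set of compact open sets that miss the given closed set $Z$. Let $\Sigma_0\subseteq D\setminus N$ be countable, with traces forming a basis of $Z$. Take $\Sigma=\Sigma_0\cup N$, with $\Phi(a)=\Sigma_0$ for $a\in\Sigma_0$ and $\Phi(a)=\Sigma_0\cup{\downarrow}a$ for $a\in N$.

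(3). Well-order the family in type at most $\omega_1$, and let $\Phi(a)$ be the set of predecessors of $a$.

(4). The compact open subsets of $U$ form a countably generated ideal $I\cong\Idc B$, and the inclusion of an ideal is a closed homomorphism.
\end{proof}

\section{Non-$\ell$-representability results}\label{S:neg}

The lattices in this section are in the spirit of the condensates of \cite{GW}, which were applied to $\ell$-spectra in \cite{Ceva}. Since $\Idc H\cong\Idc(H\otimes\QQ)$, we may assume that all representing groups are vector lattices. We write $\bck{h>0}$ for $\seq{h^+}$.

We use two simple facts. First, if $u$ is an order-unit of $H$, then each closed point $z$ of its spectrum gives an $\ell$-homomorphism $h\mapsto h(z)$ into $\RR$, with $u(z)=1$, such that $h(z)>0$ iff $z\in\bck{h>0}$. Second, all but countably many level sets of a continuous real function on an interval have empty interior. Consequently:
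\begin{itemize}
\item[$(*)$] If $\alpha,\beta$ are continuous real functions on intervals, and their ranges share a nondegenerate interval, then the equation $\alpha(s)=\beta(t)$ has uncountably many solutions $(s,t)$, with pairwise distinct $s$ and pairwise distinct $t$, such that $\alpha$ is constant on no nondegenerate interval containing $s$.
\end{itemize}

\subsection{Two homomorphisms that cannot be lifted together}
Let $P_n$ be the lattice of subsets of the punctured orthant $[0,\infty)^n\setminus\{0\}$ generated by the rational open half-spaces through the origin. It is the lattice of principal $\ell$-ideals of the vector lattice generated by the coordinate functions on the orthant (cf.\ Baker \cite{Baker}). Hence it is countable and completely normal.

Put $K=P_2$ and $k_j=\{x_j>0\}\in K$, for $j=1,2$. Through $x_1/x_2$, we view $K$ as the lattice of finite unions of relatively open intervals of $[0,\infty]$ with ends in $\QQ\cup\{\infty\}$. The projections of $(x_1,x_2,y_1,y_2)$ to $(x_1,x_2)$ and to $(y_1,y_2)$ induce embeddings $\iota_0,\iota_1\colon K\to P_4$. They are closed, by \cite[Proposition~2.6]{MV1}.

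By back-and-forth, there is an increasing homeomorphism $\sigma$ of $[0,\infty]$ that permutes the positive rationals and is Lipschitz on no interval. It induces the automorphism $\sigma^*(k)=\sigma^{-1}[k]$ of $K$. Put $L=P_4\times P_4$, and define closed embeddings $\pi_0,\pi_1\colon K\to L$ by
\[
\pi_0(k)=(\iota_0k,\ \iota_0k),\qquad\pi_1(k)=(\iota_1k,\ \iota_1\sigma^*k).
\]
Given $H$ with $\Idc H=L$, call $i\in\{0,1\}$ \emph{tame} if there are $g_1,g_2\in H^+$ such that $\seq{g_j}=\pi_i(k_j)$ and $\bck{g_1>\lambda g_2}\in\pi_i[K]$ for every rational $\lambda>0$.

\begin{lemma}\label{L:tame}
The indices $0$ and $1$ are not both tame.
\end{lemma}

\begin{proof}
Suppose that $g_1,g_2$ witness the tameness of $0$, and $f_1,f_2$ that of $1$. Their sum $u$ is an order-unit. The points of the two orthants give closed points of $\Spec L$. So each $h\in H$ defines a function on both orthants. It is continuous, because $h(z)>\lambda$ iff $z\in\bck{h>\lambda u}$, and its zero set is semilinear.

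On the interiors of the orthants, put $s=x_1/x_2$ and $t=y_1/y_2$. By tameness, there are continuous maps $\alpha,\beta\colon(0,\infty)\to(0,\infty)$ such that $g_1/g_2=\alpha(s)$ on both interiors, while $f_1/f_2$ equals $\beta(t)$ on the first and $\beta(\sigma(t))$ on the second. Letting one coordinate tend to $0$ shows that $\alpha$ and $\beta$ are surjective. Put
\[
\Gamma=\{(s,t)\mid\alpha(s)=\beta(t)\},\qquad\Gamma'=\{(s,t)\mid\alpha(s)=\beta(\sigma(t))\}.
\]
The function $g_2-f_2$ changes sign along the segment from $(s,1,0,0)$ to $(0,0,t,1)$. Hence $\Gamma$ is the image, in the $(s,t)$-plane, of the semilinear set $\{g_1=f_1,\ g_2=f_2\}$ in the first open orthant. So $\Gamma$ is semialgebraic, and likewise $\Gamma'$.

By cell decomposition (cf.\ \cite{vdD}), the boundaries of $\Gamma$ and $\Gamma'$ in $(0,\infty)^2$ are finite unions of points, horizontal and vertical segments, and graphs of strictly monotone continuous semialgebraic functions. The solutions given by $(*)$ are boundary points of $\Gamma$. So the boundary of $\Gamma$ contains the graph of such a function $\gamma$. Then the boundary of $\Gamma'$ contains the graph of $\sigma^{-1}\circ\gamma$, and this continuous function must be semialgebraic on some interval. Thus $\sigma$ is semialgebraic on some interval, hence Lipschitz on a smaller one, a contradiction.
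\end{proof}

\subsection{Graphs and trees}
Let $\cE$ be a set. A \emph{double} of $R\subseteq\cE\times\{0,1\}$ is an element $e$ with $(e,0),(e,1)\in R$. Let $\cR$ be a ring of subsets of $\cE\times\{0,1\}$ that contains the finite sets, and whose members each have finitely many doubles. A \emph{code} is a map $s\colon\cE\times\{0,1\}\to K$ with finite range such that $s^{-1}\{k\}\in\cR$ for all $k\neq0$. Let $D(\cR)$ consist of all $a\in L^{\cE}$ for which there is a code $s$ such that
\[
a(e)=\pi_0s(e,0)\vee\pi_1s(e,1)\quad\text{for all but finitely many }e.
\]

\begin{lemma}\label{L:DR}
The set $D(\cR)$ is a completely normal sublattice of $L^{\cE}$ with countably based differences. If it is $\ell$-representable, then there is a map $\varepsilon\colon\cE\to\{0,1\}$ whose graph meets every member of $\cR$ in a countable set.
\end{lemma}

\begin{proof}
Let $a,b$ have codes $s,s'$. Choose a finite $F\subseteq\cE$ outside which both codes are accurate and the union of their supports has no double. Given binary operations on $K$ and on $L$ that send $(0,0)$ to $0$, we obtain an element of $D(\cR)$ by applying the first to $s,s'$ off $F$ and the second to $a,b$ on $F$. Using joins, meets, and witnesses of complete normality, we see that $D(\cR)$ is a completely normal sublattice.

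Next, for each pair $(k,l)$ in $K$ or in $L$, fix a decreasing coinitial sequence in $\{c\mid k\leq l\vee c\}$, equal to $0$ if $k=0$. These sequences give elements $d_n\in D(\cR)$ with $a\leq b\vee d_n$. Suppose that $a\leq b\vee c$. Since $a,b,c$ have finite range and the $\pi_i$ are closed, $d_n\leq c$ for large $n$. So differences are countably based.

Now let $D(\cR)=\Idc H$. For each $e$, the factor $L$ at $e$ is the lattice of principal $\ell$-ideals of a quotient of $H$. Let $\varepsilon(e)$ be an index that is not tame for this quotient. Given $R\in\cR$, choose $g_1,g_2\in H^+$ such that $\seq{g_j}$ is coded by the map equal to $k_j$ on $R$ and to $0$ elsewhere. For each $\lambda$, we have $\bck{g_1>\lambda g_2}(e)\in\pi_i[K]$ for all but finitely many $(e,i)\in R$. So $i$ is tame at $e$ for all but countably many $(e,i)\in R$.
\end{proof}

Let $\Gamma$ be a simple graph. Call a family of compact open sets \emph{$\Gamma$-graded} if it is a union of countable sets $\Sigma_c$, where $c$ ranges over the one- and two-element cliques of $\Gamma$, such that members of $\Sigma_c$ and $\Sigma_d$ are disjoint unless $c\cup d$ is a clique. For the complete graph on an infinite cardinal $\kappa$, this just says that the family has size at most $\kappa$. So the next theorem contains both the positive result at $\aleph_1$ and the existence of a counterexample at $\aleph_2$.

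\begin{theorem}\label{T:graph}
The following are equivalent, for any simple graph $\Gamma$.
\begin{enumerate}[\upshape(i)]
\item Every completely normal generalized spectral space with countably based differences and a $\Gamma$-graded separating family is an $\ell$-spectrum.
\item $\Gamma$ has colouring number at most $\aleph_1$, in the sense of \cite{EH}: its vertices can be well-ordered so that each has only countably many earlier neighbours.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). For each $a$ in the family, choose $c$ with $a\in\Sigma_c$. Let $\Phi(a)$ be the union of those $\Sigma_d$ for which every vertex of $d$ is $\max c$ or an earlier neighbour of $\max c$. If $a\cap b\neq\varnothing$, then $a\in\Phi(b)$ or $b\in\Phi(a)$. So the family is sparse, and Theorem~\ref{T:main} applies.

(i)$\Rightarrow$(ii). Let $\cE$ be the set of edges, and name the ends of each edge $e_0$ and $e_1$. Let $\cR$ be generated by the finite sets and the sets $R_v=\{(e,i)\mid e_i=v\}$. Let $\Sigma_e\subseteq D(\cR)$ consist of the elements vanishing off $e$. Let $\Sigma_{\{v\}}$ consist of the elements, one for each $k\in K$, with value $\pi_i(k)$ at $e$ when $e_i=v$, and $0$ at all other edges. The union of these sets is $\Gamma$-graded. It is separating, since every element of $D(\cR)$ agrees, off a finite set, with a finite join of its members.

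By (i) and Lemma~\ref{L:DR}, we obtain a map $\varepsilon$. Orient each edge $e$ away from $e_{\varepsilon(e)}$. Every vertex then has countably many out-neighbours. Cover the vertices by a well-ordered family of countable sets closed under taking out-neighbours. Order the vertices by the first of these sets in which they occur, breaking ties by any well-ordering. All earlier neighbours of $v$ then lie in the first set containing $v$.
\end{proof}

Take for $\Gamma$ the complete graph on $\omega_2$. The finitely supported elements of $D(\cR)$ form an ideal $I$, and all principal ideals of $I$ and of $D(\cR)/I$ are countable. Hence $\sigma$-compactness cannot be dropped from Corollary~\ref{C:main}(4).

\begin{theorem}\label{T:tree}
There is a completely normal lattice with countably based differences that is not $\ell$-representable, although each of its principal ideals has at most $\aleph_1$ elements and is $\ell$-representable.
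\end{theorem}

\begin{proof}
Let $\cE=\{0,1\}^{<\omega_1}$. Let $\cR$ be generated by the finite sets and the sets
\[
R_\eta=\{(\eta{\restriction}\alpha,\eta(\alpha))\mid\alpha<\omega_1\},\quad\text{for }\eta\in\{0,1\}^{\omega_1}.
\]
For $\eta\neq\eta'$, the union $R_\eta\cup R_{\eta'}$ has exactly one double, and $R_\eta\cap R_{\eta'}$ is an initial segment of $R_\eta$. So each member of $\cR$ has finitely many doubles and contains at most $\aleph_1$ members of $\cR$. If $b\leq a$ in $D(\cR)$, then the support of a code of $b$ is contained, up to a finite set, in the support of a code of $a$. Hence principal ideals have at most $\aleph_1$ elements. They are $\ell$-representable by Corollary~\ref{C:main}(3).

Given any $\varepsilon\colon\cE\to\{0,1\}$, define $\eta$ recursively by $\eta(\alpha)=\varepsilon(\eta{\restriction}\alpha)$. The graph of $\varepsilon$ contains the uncountable set $R_\eta$. By Lemma~\ref{L:DR}, $D(\cR)$ is not $\ell$-representable.
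\end{proof}

\subsection{Retracts}
Complete normality and countably based differences both pass to retracts. So a retract of an $\ell$-representable lattice is $\ell$-representable if it has at most $\aleph_1$ elements. This bound is exact.

\begin{theorem}\label{T:retract}
There is a non-$\ell$-representable bounded lattice of cardinality $\aleph_2$ that is a retract, through $0,1$-homomorphisms, of $\Idc G$ for some Abelian $\ell$-group $G$ with order-unit.
\end{theorem}

\begin{proof}
\emph{The pieces.} Let $F_1$ and $F_2$ be the vector lattices of continuous piecewise linear functions, with rational coefficients, on $[0,1]$ and on $[0,1]^2$. We identify their principal $\ell$-ideals with open sets. Let $S$ be the vector lattice of real sequences that are eventually of the form $a+b2^{-j}$, and let $\cB$ be the algebra of finite and cofinite subsets of $\omega$. Characteristic functions give an embedding $\cB\to\Idc S$, and supports give a retraction onto it.

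Let $(\xi_m,\eta_m)$, for $m<\omega$, list all pairs of irrationals in $\QQ(\sqrt2)\cap(0,1)$. Put $\xi_{m,j}=\xi_m+c_m2^{-j}$, where $c_m$ is rational and $0<c_m<1-\xi_m$. For each $n$, define unital $\ell$-homomorphisms $p_0,p_1\colon F_1\to F_2\times S^n$ as follows. The $F_2$-components of $p_0(g)$ and $p_1(g)$ are $(s,t)\mapsto g(s)$ and $(s,t)\mapsto g(t)$. For $m<n$, their $m$th $S$-components are $(g(\xi_{m,j}))_j$ and the constant sequence $g(\eta_m)$. An element of $F_1$ that vanishes at an irrational point vanishes near it. Hence $\bar p_i=\Idc p_i$ takes its values in the retract $\Idc F_2\times\cB^n$ of $\Idc(F_2\times S^n)$.

\emph{The lattice.} Consider the graph with three disjoint sets of vertices $V_1=\omega_1$, $V_2=\omega_1\times\omega_2$, and $V_3$ of size $\aleph_2$, in which each vertex of $V_2$ is joined to each vertex of $V_1\cup V_3$. Write $e_1$ for the end of an edge $e$ in $V_2$, and $e_0$ for the other end. Fix injections $\nu_\gamma\colon\gamma\to\omega$, for $\gamma<\omega_1$. Put $n(e)=\nu_\gamma(\beta)$ if $e$ joins $\gamma\in V_1$ to $(\beta,\delta)$ with $\beta<\gamma$, and $n(e)=0$ otherwise.

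Let $G$ consist of those $g\in\prod_e(F_2\times S^{n(e)})$ for which there are a finite set $Z$ of vertices, elements $g_v\in F_1$ for $v\in Z$, and $c\in\QQ$, such that for all but finitely many $e$,
\[
g(e)=p_i(g_{e_i})\ \text{ if }e_i\in Z,\qquad g(e)=c\ \text{ if $e$ has no end in $Z$.}
\]
This is a vector lattice with order-unit $1$. Define lattices
\[
D\subseteq\prod_e(\Idc F_2\times\cB^{n(e)})\quad\text{and}\quad D'\subseteq\prod_e\Idc(F_2\times S^{n(e)})
\]
by the same rule, with $\Idc F_1$, $\{0,1\}$, $\bar p_i$ in place of $F_1$, $\QQ$, $p_i$. The map $\seq{g}\mapsto(\seq{g(e)})_e$ is an isomorphism $\Idc G\to D'$: the $\bar p_i$ are embeddings, so comparing two elements of $G$ involves only finitely many multipliers. The componentwise maps make $D$ a retract of $D'$, and $|D|=\aleph_2$.

\emph{Non-representability.} Suppose that $D=\Idc H$, and let $u$ be an order-unit of $H$. For each vertex $v$, choose $h_v\in H^+$ such that $\seq{h_v}(e)=\bar p_i((0,1])$ whenever $e_i=v$. For $\lambda\in\QQ$, there is $k_{v,\lambda}\in\Idc F_1$ such that $\bck{h_v>\lambda u}(e)=\bar p_i(k_{v,\lambda})$ for all but finitely many edges with $e_i=v$. Call $e$ \emph{exact at $v$} if this equation holds for all $\lambda$. Only countably many edges at $v$ are not exact there.

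Put $\alpha_v(s)=\sup\{\lambda\mid s\in k_{v,\lambda}\}$. Over an edge $e$, the points $(s,t)$ of the square and the pairs $(m,j)$ with $m<n(e)$ give closed points of $\Spec D$. If $e$ is exact at $v$, then the values of $h_v$ at these points are $\alpha_v(s)$ and $\alpha_v(\xi_{m,j})$ when $v=e_0$, and $\alpha_v(t)$ and $\alpha_v(\eta_m)$ when $v=e_1$. In particular, $\alpha_v$ is continuous and $\alpha_v(0)=0<\alpha_v(1)$.

\begin{claim}
Let $e$ be exact at both $v=e_0$ and $w=e_1$, and let $\alpha_w$ be nonconstant on an interval $J$. Then there are rationals $\mu\neq0$ and $\mu'$, and a rational affine bijection $\theta\colon J'\to J''\subseteq J$ between nondegenerate rational intervals, such that on $J'\times J''$ the equation $\alpha_v(s)=\mu\alpha_w(t)+\mu'$ is equivalent to $t=\theta(s)$.
\end{claim}

To see this, choose $\mu,\mu'$ so that $(*)$ applies to $\alpha_v$ and to $\mu\alpha_w+\mu'$ on $J$. The solution set of the equation in the square is a finite union of rational polyhedra, being the zero set of $h_v-\mu h_w-\mu'u$. One of the solutions given by $(*)$ is interior to $[0,1]\times J$ and to an oblique edge of the boundary of this set, and lies on no other edge. The solution set contains no horizontal segment ending at that point. So near that point it coincides with the oblique edge. This proves the Claim. Note that $\alpha_v$ is injective on $J'$, and that $\alpha_w=(\alpha_v\circ\theta^{-1}-\mu')/\mu$ on $J''$.

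At most $\aleph_1$ edges fail to be exact at an end in $V_1$. So for each $\beta<\omega_1$ we can choose $w_\beta\in\{\beta\}\times\omega_2$ such that every edge from $V_1$ to $w_\beta$ is exact at its end in $V_1$. Similarly, choose $v\in V_3$ such that every edge $vw_\beta$ is exact at $w_\beta$. All but countably many of these edges are also exact at $v$. The Claim, applied to them, yields only countably many possible data. Hence there is a countably infinite $T\subseteq\omega_1$ such that the $\alpha_{w_\beta}$, for $\beta\in T$, all have the same nonconstant restriction to some interval $J$.

Choose $\gamma\in V_1$ above $T$ such that all edges $\gamma w_\beta$, for $\beta\in T$, are exact at both ends. Apply the Claim to one of them and to $J$. The resulting $\mu,\mu',\theta$ then serve for all $\beta\in T$. Choose $m$ with $\xi_m$ interior to $J'$ and $\eta_m=\theta(\xi_m)$. Then choose $\beta\in T$ with $\nu_\gamma(\beta)>m$.

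Over the edge $\gamma w_\beta$, the element $h=h_\gamma-\mu h_{w_\beta}-\mu'u$ has value $\alpha_\gamma(\xi_{m,j})-\alpha_\gamma(\xi_m)$ at $(m,j)$. These values tend to $0$, and they are nonzero for $j\geq j_0$, say. The component of $\seq{h}$ in this copy of $\cB$ therefore contains $\{j\mid j\geq j_0\}$. So there is $u'\in H^+$, vanishing at all $(m,j)$ with $j\geq j_0$, such that $\seq{h}\vee\seq{u'}=1$. Then $u\leq N(|h|+u')$ for some $N$. Thus $|h|\geq1/N$ at all these points, a contradiction.
\end{proof}

\section{Discussion}\label{S:disc}

\subsection{The unrestricted problem}
Sparse separation is a sufficient condition only, and the problem of describing all $\ell$-spectra intrinsically is not solved here. Lenzi and Di Nola \cite{LDN} describe them through closed homomorphic images of lattices of polyhedra, and Wehrung \cite{NonElt} rules out an axiomatization in any logic $\mathcal{L}_{\infty\lambda}$. Theorems~\ref{T:tree} and~\ref{T:retract} exclude two more kinds of answer: no description can be purely local, and none can use only properties inherited by retracts.

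\subsection{Open problems}
A bounded chain with more than $\aleph_1$ elements is a completely normal dual Heyting algebra, hence $\ell$-representable, but it need not be sparsely separated. So Theorem~\ref{T:main} does not contain the dual Heyting theorem of \cite{CGL,IMM}.

\begin{problem}
Is there a natural sufficient condition for $\ell$-representability that covers both the sparsely separated case and the dual Heyting case?
\end{problem}

The lattice of Theorem~\ref{T:tree} has $2^{\aleph_1}$ elements.

\begin{problem}
Does ZFC prove that there is such a lattice with $\aleph_2$ elements?
\end{problem}

\end{document}
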